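\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbH{\mathbb{H}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\su{\mathfrak{su}(2)}
\def\slr{\mathfrak{sl}(2,\mathbb{R})}
\def\dd{\mathrm{d}}
\def\dv{\operatorname{div}}
\def\ad{\operatorname{ad}}
\def\GSol{G\mathbf{Sol}}
\def\GData{G\mathbf{Data}}
\def\data{\mathrm{data}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cV{\mathcal{V}}
\def\sL{\mathsf{L}}
\def\les{\lesssim}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{The stacky Yang-Mills Cauchy problem\\ on globally hyperbolic Lorentzian manifolds}
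\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine when the stacky Yang-Mills Cauchy problem of Benini, Schenkel and Schreiber is well-posed. The answer depends only on the dimension $m$ and on the Lie algebra $\g$ of the structure group. For $m=2$ the problem is always well-posed, for $m=3,4$ it is well-posed if and only if $\g$ is compact modulo its radical, and for $m\geq5$ if and only if $\g$ is solvable. In all other cases we construct, on every spacelike Cauchy surface of every globally hyperbolic spacetime, smooth initial data without a global solution.
\end{abstract}

\tableofcontents

\section{Introduction and summary}
Yang-Mills fields have automorphisms and they occur in smooth families. Benini, Schenkel and Schreiber \cite{BSS} encode both features in a stack $\GSol(M)$, defined for every matrix Lie group $G$ and every oriented and time-oriented globally hyperbolic Lorentzian manifold $M$. They also construct a stack $\GData(\Sigma)$ of initial data on a spacelike Cauchy surface $\Sigma$, and a morphism
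\[
\data_\Sigma:\GSol(M)\longrightarrow\GData(\Sigma)~.
\]
The \emph{stacky Cauchy problem} is called well-posed if this morphism is a weak equivalence. Their result \cite[Proposition 5.3]{BSS} translates this condition into a family of smoothly parametrized PDE problems. The solvability of these problems is left open there, and is expected for $G=U(1)$. This leads to two questions: {\bf (I)}~Does the parametrized problem ask for more than global solvability of the ordinary one? {\bf (II)}~For which triples $(G,M,\Sigma)$ is it well-posed? We answer both.

\begin{theo}\label{theo:main}
Let $G$ be a matrix Lie group, and let $\mathfrak{s}$ be the quotient of its Lie algebra $\g$ by the radical. Let $M\neq\emptyset$ be globally hyperbolic of dimension $m\geq2$, with smooth spacelike Cauchy surface $\Sigma$. The following are equivalent:
\begin{itemize}
\item[(i)] The morphism $\data_\Sigma$ is a weak equivalence of stacks.
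\item[(ii)] Every smooth initial datum on $\Sigma$ is the datum of a smooth Yang-Mills field on all of $M$.
\item[(iii)] One has $m=2$, or $m\in\{3,4\}$ and $\mathfrak{s}$ is compact, or $\mathfrak{s}=0$.
\end{itemize}
\end{theo}

For compact groups and $m=4$, statement (ii) is a theorem of Chru\'sciel and Shatah \cite{CS}, which extends the result of Eardley and Moncrief \cite{EM} on Minkowski space. See also \cite{Ghanem}, and \cite{CB,GV} for lower dimensions. We use \cite{CS} as an input. The passage from it to (iii)$\Rightarrow$(i) is soft, and most of our work goes into the converse.

On Minkowski space, singularities are known to form in symmetry classes. For $m=5$ this is due to Krieger, Schlag and Tataru \cite{KST} and, for smooth data, to Rapha\"el and Rodnianski \cite{RR}. For $m\geq6$ and $G=SO(m-1)$ there are self-similar solutions \cite{CST,BB}. For the related critical wave equations, solutions of finite regularity that blow up on certain curved backgrounds are constructed in \cite{NS}. Theorem \ref{theo:main} needs smooth data, the smallest simple Lie algebras and an arbitrary metric, so that no symmetry is available. To our knowledge such a result was not known. The theorem also shows that the ordinary well-posedness for $m=3,4$ recalled in \cite[Remark 5.6]{BSS} requires a hypothesis on $G$.

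Our constructions rely on several ideas from the literature. Fuchsian expansions at a blow-up surface go back to \cite{KL}. Building an ansatz to high order and correcting it outwards from the singularity is the method of \cite{KST}, and we use it in the geometric form of \cite{Hintz,Kadar}. Instantons concentrating along a submanifold, and the balancing equations for their parameters, were studied in Riemannian signature by Brendle \cite{Brendle}. For $m=5$ we use the geodesic approximation \cite{Manton}, a gauge-covariant version of the energy and Morawetz estimates of \cite{RS,RR}, and topological shooting as in \cite{CMM}.

The paper is organized as follows. Section \ref{sec:prelim} collects preliminaries. In Section \ref{sec:positive} we prove (iii)$\Rightarrow$(ii)$\Leftrightarrow$(i), and we reduce the remaining implication to $\slr$ for $m\geq3$ and $\su$ for $m\geq5$. Section \ref{sec:formal} turns formal singularities into actual ones and treats $\slr$. Section \ref{sec:six} treats $\su$ for $m\geq6$, and Section \ref{sec:five} the energy-critical dimension $m=5$. Two appendices contain linear estimates for Section \ref{sec:six}. We do not address the separate question about Lorenz gauge in \cite[Section 6]{BSS}.

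\section{Preliminaries}\label{sec:prelim}
\subsection{Stacks and temporal gauge}
We write $F=\dd A+A\wedge A$ for the curvature and $D$ for the covariant derivative. We set $\dv_Au=D^\mu u_\mu$, $\Box_A=D^\mu D_\mu$ and $J(A)_\nu=D^\mu F_{\mu\nu}$. The Yang-Mills equation is $J(A)=0$, and $\dv_AJ(A)=0$ holds for every $A$. The Minkowski metric is $\eta$. The norm $\|\cdot\|_p$ is the $L^p$-norm on a time slice, and $\|\cdot\|=\|\cdot\|_2$. We write $\ip{x}=(1+|x|^2)^{1/2}$, and $\chi$ for a radial cutoff that equals $1$ on $|x|\leq2$ and is supported in $|x|<3$.

Let $U$ be diffeomorphic to a Cartesian space. By the \v{C}ech description in \cite[Proposition 4.7]{BSS}, the groupoid $\GSol(M)(U)$ is equivalent to that of principal $G$-bundles on $M\times U$ with a connection along $M$ that solves the Yang-Mills equation for each $\theta\in U$. Likewise, $\GData(\Sigma)(U)$ describes bundles on $\Sigma\times U$ with smooth families of data $(A,E)$ that satisfy the Gauss constraint. The morphism $\data_\Sigma$ is a weak equivalence if and only if all its stages are equivalences of groupoids \cite[Section 5.3]{BSS}.

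By \cite{BS} we may write $M=\bbR\times\Sigma$ and $g=-N^2\dd t^2+h_t$, where all slices are Cauchy surfaces and $\Sigma=\{t=0\}$. Parallel transport along $\partial_t$ identifies the bundle with a pullback from $\Sigma$ and puts the connection into temporal gauge. The evolution equations become
\begin{equation}\label{eq:temporal}
\partial_tA=E~,\qquad \partial_tB=\dd_AE~,\qquad \partial_t(N^{-1}\!*\!E)=\pm\,\dd_A(N\!*\!B)~,
\end{equation}
with $*$ the Hodge operator of $h_t$. Differentiating in $t$ shows that they preserve the constraints $B=F_A$ and $\dd_A(N^{-1}\!*\!E)=0$. In terms of $u=(A-A_{\rm ref},E,B)$, for a reference connection on $\Sigma$, they read
\begin{equation}\label{eq:system}
Lu=q(u,u)~.
\end{equation}
Here $q$ is a symmetric bilinear expression of order zero built from the Lie bracket. The operator $L$ is symmetric hyperbolic for any fibre metric on the adjoint bundle, because its principal part consists of $\partial_t$ and copies of Maxwell's equations.

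Linear symmetric hyperbolic systems on $M$ have unique global solutions, which propagate causally and obey the usual $H^k$-estimates \cite[Section 5]{Baer}. The difference of two solutions of \eqref{eq:system} solves such a system. Hence solutions of \eqref{eq:system} are unique in domains of dependence.

\subsection{Extension of initial data}
Let $\h$ be $\su$ or $\slr$. In terms of the vector density $\cE^i=\sqrt h\,h^{ij}E_j/N$, the Gauss constraint reads $\partial_i\cE^i+[A_i,\cE^i]=0$ and does not involve the metric. For compact groups, much finer versions of the following lemma are proved in \cite{OT}.

\begin{lem}\label{lem:extension}
Let $(A,\cE)$ be a smooth $\h$-valued solution of the constraint on $\{1\leq|x|\leq2\}\subset\bbR^d$, $d\geq2$, and let $\vartheta>0$. Then $(A,\cE)$ extends to a smooth solution on $\{|x|\geq1\}$ that vanishes for $|x|\geq6$. The extension of $A$ is independent of $\cE$, and that of $\cE$ is linear in $\cE$. If $(A,\cE)\to0$ in $C^\infty$, the extensions tend to $(\vartheta\beta,0)$ for a fixed $1$-form $\beta$.
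\end{lem}
\begin{proof}
Apply a continuous linear extension operator with supports in $|x|<3$. Let $X_1,X_2$ generate $\h$, and add $\vartheta\beta$ to $A$, where $\beta$ is supported in $3<|x|<6$ and equals $X_1\dd x^1+X_2\dd x^2$ on $O=\{4<|x|<5\}$. Add to $\cE$ a radial field that vanishes for $|x|\leq2$ and restores the constraint. It is found by solving a linear ODE along rays. Cut this field off inside $O$. The remaining error is compactly supported in $O$.

Let $\mathfrak{i}$ be the space of those $Z\in\h$ for which there is a constant coefficient differential operator $P_Z$ with $D_i(P_Z\varphi)^i=\varphi Z$ for all $\varphi\in C_c^\infty(O)$. For $j=1,2$ we have $\vartheta\varphi[X_j,Z]=D_j(\varphi Z)-(\partial_j\varphi)Z$, so $\mathfrak{i}$ is an ideal. It contains $[[X_1,X_2],\h]\neq0$, by the formula for $(D_1D_2-D_2D_1)(\varphi Z)$. Hence $\mathfrak{i}=\h$, and the operators $P_Z$ remove the error.
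\end{proof}

\subsection{The instanton}
Identify $\bbR^4=\bbH$ and $\su=\operatorname{Im}\bbH$. The basic instanton is
\[
Q=\frac{\operatorname{Im}(\bar x\,\dd x)}{1+|x|^2}~,\qquad F_Q=\frac{\dd\bar x\wedge\dd x}{(1+|x|^2)^2}~.
\]
It is anti-self-dual and invariant under left multiplication by unit quaternions. We write $Q_{X,\lambda}$ and $F_{X,\lambda}$ for its copy with centre $X$ and scale $\lambda$. The transformation $x/|x|$ leads to the \emph{singular gauge}, in which $Q=O(|x|^{-3})$. Let $\cV$ be the space of vector fields $c_1+c_2x$ with $c_1,c_2\in\bbH$. We use the following standard facts, see \cite{DK} and \cite[Section 2]{Brendle}.

\begin{itemize}
\item[(I1)] For all vectors $V,W$ one has $\ip{\iota_VF_Q,\iota_WF_Q}=\mu_Q\,V\cdot W$, where the energy density $\mu_Q$ is a multiple of $\ip{x}^{-8}$. For a unit vector $\nu$ and $Z\in\su$, one has $\sum_j|[F_Q(\nu,\partial_j),Z]|^2=32\ip{x}^{-8}|Z|^2$.
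\item[(I2)] A non-flat anti-self-dual $SU(2)$-connection on $\bbR^4$ has at least the energy of $Q$. Equality holds only for the $Q_{X,\lambda}$, up to gauge.
\item[(I3)] For any $SU(2)$-connection, the operator $\cD u=(\dv u,\sqrt2\,\dd_A^+u)$ on $1$-forms has a symbol satisfying $|\sigma(k)u|=|k||u|$. Moreover $\|\cD u\|^2=\|\nabla u\|^2+\int F\cdot u\cdot u$ for compactly supported $u$, with a universal trilinear term. If $\sL$ is the linearization of $J$ at $Q$, then
\[
\widehat\sL:=\sL+D\dv=\Delta-\cF=-\cD^*\cD~,\qquad(\cF u)_i=-2[F_{ij},u_j]~,
\]
where $\Delta=D_iD_i$. The solutions of $\widehat\sL u=0$ that tend to zero at infinity, or lie in $L^4$, are the forms $\iota_VF_Q$ with $V\in\cV$. They satisfy $\cD u=0$.
\item[(I4)] Let $\mathcal S^\beta$ be defined by $|\partial^ku|\les\ip{x}^{\beta-|k|}$ for all $k$. Then $\Delta:\mathcal S^{-1/2}\to\mathcal S^{-5/2}$ is an isomorphism. The operator $\widehat\sL:\mathcal S^{-1/2}\to\mathcal S^{-5/2}$ has a continuous linear right inverse on the $L^2$-orthogonal complement of its kernel.
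\end{itemize}
The last item follows from (I3), the maximum principle and the Fredholm theory of \cite{LM}, since in singular gauge both operators are asymptotic to the flat Laplacian.

\section{Well-posedness and reduction to simple Lie algebras}\label{sec:positive}
\begin{propo}\label{propo:param}
All stages of $\data_\Sigma$ are fully faithful. A smooth family of data whose members have global solutions has a smooth family of solutions. In particular, (i) and (ii) of Theorem \ref{theo:main} are equivalent.
\end{propo}
\begin{proof}
Put two families of solutions into temporal gauge. Every isomorphism between them is independent of $t$, hence is determined by its restriction to $\Sigma\times U$. Conversely, the $t$-independent extension of an isomorphism of data is an isomorphism of solutions, by uniqueness.

A bundle on $\Sigma\times U$ is isomorphic to a pullback from $\Sigma$, so a family of data defines solutions $u_\theta$ of one system \eqref{eq:system}. Fix $\theta_0$ and a compact set $C\subset M$. Choose $\psi\in C_c^\infty(M)$ equal to $1$ near the compact set of points lying causally between $C$ and $\Sigma$, and consider
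\[
Lv-2q(u_{\theta_0},v)=\psi\,q(v,v)~,\qquad v|_\Sigma=\psi\,(u_\theta-u_{\theta_0})|_\Sigma~.
\]
We work on a finite time slab containing $\operatorname{supp}\psi$, with sections supported in the causal future and past of $\operatorname{supp}\psi$. For $k>m$ and $\theta$ near $\theta_0$, the linear theory and the implicit function theorem give a solution in $C^0H^k$ that depends smoothly on $\theta$. By uniqueness it equals $u_\theta-u_{\theta_0}$ on $C$. The equation controls time derivatives, and $k$, $C$ and $\theta_0$ are arbitrary. Hence $u_\theta$ is jointly smooth on $M\times U$.
\end{proof}

\begin{propo}\label{propo:global}
In Theorem \ref{theo:main}, (iii) implies (ii).
\end{propo}
\begin{proof}
For $m=2$ we have $B=0$, and \eqref{eq:temporal} is linear. Let $m\geq3$, and let $\mathfrak r_0\supset\mathfrak r_1\supset\dots\supset\mathfrak r_l=0$ be the derived series of the radical. These ideals are $G$-invariant, so \eqref{eq:system} descends to each quotient $\g/\mathfrak r_j$.

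We first solve it modulo $\mathfrak r_0$. There is nothing to do if $\mathfrak s=0$. Otherwise $m\in\{3,4\}$, and the quotient system is the Yang-Mills system for the compact group $\operatorname{Aut}(\mathfrak s)$. The theorem of \cite{CS} states that, for a compact connected group and $m=4$, every smooth datum satisfying the constraint has a global smooth solution. For a disconnected group, pass to the finite cover of $M$ on which the bundle reduces to the identity component, and descend by uniqueness. For $m=3$, pull the datum back to $M\times S^1$. By uniqueness the solution is $O(2)$-invariant, so it comes from $M$.

Suppose now that we have a global solution modulo $\mathfrak r_j$, and let $\bar u$ be a smooth lift of it. Modulo $\mathfrak r_{j+1}$, the equation for $\bar u+v$, with $v$ valued in the Abelian ideal $\mathfrak r_j/\mathfrak r_{j+1}$, is
\[
Lv-2q(\bar u,v)=q(\bar u,\bar u)-L\bar u~.
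\]
This is a linear symmetric hyperbolic system, so it has a global solution with the required data. The claim follows by induction on $j$.
\end{proof}

\begin{lem}\label{lem:sub}
Let $\h\subset\g$ be a subalgebra and $H$ its simply connected group. If (ii) holds for $G$, then it holds for $H$.
\end{lem}
\begin{proof}
An $H$-datum induces a $G$-datum through the homomorphism $H\to G$. Let $u$ be its global solution, with reference connection induced from $H$. The class of $u$ modulo $\h$ solves a homogeneous linear symmetric hyperbolic system with zero data. Hence $u$ takes values in $\h$.
\end{proof}

A Levi factor of $\g$ contains $\slr$ if it is non-compact, and it contains $\su$ if it is compact and non-zero. It therefore remains to disprove (ii) for $\slr$ when $m\geq3$ and for $\su$ when $m\geq5$. This is done in Propositions \ref{propo:sl}, \ref{propo:six} and \ref{propo:five}.

\section{Formal singularities}\label{sec:formal}
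\subsection{Correction to an exact solution}
Let $\h$ be $\su$ or $\slr$. Fix a point of $\Sigma$, and let $p_\sigma$ be the point at small proper time $\sigma$ to its past along the normal geodesic. We use charts $(t,x)$ centred at $p_\sigma$ in which the metrics are bounded in $C^\infty$, $g(0)=\eta$, and $\Sigma$ is a graph $t=\sigma+O(\sigma^2)$ over $|x|\leq5\sigma$. Put
\[
C_\kappa=\{0<t\leq t_0,\ |x|\leq\kappa t\}~,\qquad S=\partial_t+t^{-1}x^i\partial_i~.
\]
In this section and the next, $t_0$ and all bounds are uniform in $\sigma$. This is automatic in our constructions, which only use fixed linear solution operators and bounds on the metric. The linearized operator in background Lorenz gauge is
\[
(Pu)_\nu=\Box_Au_\nu+2[F_\nu{}^\mu,u_\mu]-R_\nu{}^\mu u_\mu~.
\]

\begin{defi}
A \emph{formal singularity} is a smooth $\h$-valued connection $A$ on $C_4$ with the following properties.
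\begin{itemize}
\item[(F1)] Each derivative of $A$ is bounded by a power of $t^{-1}$, and $A(S)=O(t^{-1})$. All derivatives of $J(A)$ are $O(t^\infty)$.
\item[(F2)] Let $\mathsf P$ be either $P$ or the scalar operator $\Box_A$. There are quadratic forms $e_t$ in $(u,\partial_tu)$ and a constant $C$ such that, for $u$ supported in $C_3$,
\begin{gather*}
\|u\|^2\les e_t\les t^{-C}(\|\partial u\|^2+\|u\|^2)~,\qquad\|\partial u\|^2\les e_t+t^{-C}\|u\|^2~,\\
\tfrac{\dd}{\dd t}e_t\les t^{-1}e_t+e_t^{1/2}\|\mathsf Pu\|~.
\end{gather*}
\item[(F3)] The Killing square of some component of $F$ is unbounded on the $t$-axis.
\end{itemize}
\end{defi}

\begin{propo}\label{propo:correct}
If a formal singularity exists, then (ii) fails for $\h$.
\end{propo}
\begin{proof}
Put $|u|_k=\|u\|_{H^{k+1}}+\|\partial_tu\|_{H^k}$. If $u$ is supported in $C_3$ and vanishes for small $t$, then
\begin{equation}\label{eq:tame}
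|u(t)|_k\leq C_k\int_0^ts^{-C_k}\|Pu(s)\|_{H^k}\,\dd s~.
\end{equation}
For $k=0$ this follows from (F2) and Gronwall's inequality. For $k>0$, divide the equation by $g^{tt}$ and commute with spatial derivatives. The top order commutator terms have bounded coefficients. All others are of lower order with coefficients $O(t^{-C})$, so induction applies. The lateral boundary of $C_3$ is spacelike, so retarded solutions with sources in $C_3$ stay in $C_3$. By truncating the source near $t=0$ and passing to the limit, we obtain a right inverse of $P$ on sufficiently decaying sources, which satisfies \eqref{eq:tame}.

Write $J=J(A)$ and $\chi=\chi(x/t)$. To keep the gauge condition exact, we allow a conserved current outside $C_2$. We solve
\begin{align}
J(A+u)+\dd_{A+u}\dv_Au&=(1-\chi)J+jS^\flat~,\label{eq:u}\\
\dv_{A+u}\big((1-\chi)J+jS^\flat\big)&=0\label{eq:j}
\end{align}
for a $1$-form $u$ and an $\h$-valued function $j$, both supported in $C_3$. Since $\dv_AJ=0$, equation \eqref{eq:j} is the transport equation
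\[
Sj+(\dv S)j+[A(S)+u(S),j]=J(\nabla\chi)-(1-\chi)[u^\nu,J_\nu]~.
\]
Its coefficients are $O(t^{-1})$ and its source is $O(t^\infty)$. Let $k>m$ and suppose that $|u|_k$ is bounded. The same commutation argument gives a unique solution $j[u]=O(t^\infty)$ in $H^k$, whose Lipschitz constant in $u$ is also $O(t^\infty)$. It is supported in $2t\leq|x|\leq3t$.

Equation \eqref{eq:u} now reads $Pu=-\chi J+j[u]S^\flat-\mathcal N(u)$, where $\mathcal N(u)$ consists of terms of the form $u\cdot D_Au$ and $u^3$. By \eqref{eq:tame} this is a contraction problem on the ball $|u|_k\leq t^N$, for $N$ large and $t_0$ small. Reinserting the solution gives $|u|_k=O(t^\infty)$. The argument works for every larger $k$ on a shorter interval. By uniqueness and persistence of regularity, $(u,j)$ is smooth on the original interval and is $O(t^\infty)$ with all derivatives.

Applying $\dv_{A+u}$ to \eqref{eq:u} gives $\Box_{A+u}\dv_Au=0$. By (F2) and the decay of $u$, we find $\dv_Au=0$. Hence $A+u$ solves the Yang-Mills equation on $C_2$, and it still satisfies (F3).

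Now take $\sigma\ll t_0$. Restrict this solution to $\Sigma\cap\{|x|\leq3\sigma/2\}$, and extend its data to $\Sigma$ by Lemma \ref{lem:extension}. Let $p$ be a point of the $t$-axis strictly between $p_\sigma$ and $\Sigma$. Then $J^+(p)\cap J^-(\Sigma)$ lies in $C_2$ and meets $\Sigma$ in $|x|<3\sigma/2$. A global solution would be gauge equivalent to $A+u$ on this set. By (F3), it could not be smooth at $p_\sigma$.
\end{proof}

\subsection{The non-compact case}
\begin{propo}\label{propo:sl}
Statement (ii) fails for $\slr$ whenever $m\geq3$.
\end{propo}
\begin{proof}
Use Gaussian coordinates with $g=-\dd t^2+h_t$ and $\Sigma=\{t=\sigma\}$, and work in temporal gauge. Let $\theta^1,\theta^2$ be part of an orthonormal coframe of $h_0$, and put
\[
\alpha=X_1\theta^1+X_2\theta^2~,\qquad X_1=\tfrac1{\sqrt2}\begin{pmatrix}1&0\\0&-1\end{pmatrix}~,\quad X_2=\tfrac1{\sqrt2}\begin{pmatrix}0&1\\1&0\end{pmatrix}~.
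\]
Then $\sum_j[\alpha_j,[\alpha_j,\alpha_i]]=2\alpha_i$. We look for a formal series
\[
A=t^{-1}\alpha+\sum_{k\geq0}t^k\alpha^{(k)}(x,\ell)~,\qquad\ell=\log t~,
\]
with coefficients polynomial in $\ell$. The spatial components of $J(A)$ are $-\partial_t^2A_i+\sum_j[A_j,[A_j,A_i]]$, up to terms of higher order in $t$. The terms of order $t^{-3}$ cancel. At order $t^{k-2}$ we obtain
\[
\big((k+\partial_\ell)(k-1+\partial_\ell)-\mathsf M\big)\alpha^{(k)}=\text{an expression in the earlier coefficients}~.
\]
Here $\mathsf M$ is the linearization of the cubic term at $\alpha$, a constant matrix in our coframe. By the Jordan decomposition, the operator on the left has a linear right inverse on polynomials. So the spatial equations can be solved to all orders.

The identity $\dv_AJ=0$ then shows that the series $\sqrt h\,J_t$ is independent of $t$. Equivariance of the cubic term gives $\mathsf M[\alpha,Z]=2[\alpha,Z]$ for $Z\in\slr$. We may therefore add $[\alpha,Z(x)]$ to $\alpha^{(2)}$ and recompute the later coefficients. This changes the constant term of $J_t=-D^iE_i$ by $-3\big((\ad X_1)^2+(\ad X_2)^2\big)Z$. The operator in brackets has eigenvalues $2,2,4$, so a suitable $Z$ makes $J_t$ vanish.

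Borel summation gives a connection satisfying (F1), with $A=O(t^{-1})$ and $\partial A=O(t^{-2})$. Property (F2) holds for the usual wave energy plus $t^{-2}\|u\|^2$. Property (F3) holds because $E\sim-t^{-2}\alpha$. Proposition \ref{propo:correct} applies.
\end{proof}

\section{Collapsing instantons in dimensions $m\geq6$}\label{sec:six}
Write the coordinates as $(w,y)$, with $w=(t,z)\in\bbR^n$, $n=m-4\geq2$, and $y\in\bbH$. Indices $a,b$ refer to $w$, and $i,j,k$ to $y$. Start from normal coordinates at $p_\sigma$ and make the fields $\partial_i$ orthonormal and normal along $y=0$. We obtain
\begin{equation}\label{eq:metric}
g=\eta+O(|(w,y)|^2)~,\qquad g_{ij}=\delta_{ij}~,\quad g_{ai}=0\quad\text{on }y=0~.
\end{equation}
We place an instanton in each $y$-fibre, with scale close to
\[
\lambda(w)=t^2+\frac{|z|^2}{n-1}~,\qquad\Box_w\lambda=0~.
\]
The existence of this wave, which is positive except at one point, is the reason for requiring $m\geq6$.

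\subsection{The modulated instanton}
On $\Omega=\{0<t\leq t_0,\ |z|\leq5t,\ |Y|\leq5t\}$ put $\rho=(t^4+|Y|^2)^{1/2}$. Define $S^{\alpha,\beta}$ by the bounds
\[
|\partial_w^l\partial_Y^{l'}u|\les t^{\alpha-|l|}\rho^{\beta-|l'|}\qquad\text{for all }l,l'~.
\]
We write $S^\alpha$ for the functions in $S^{\alpha,0}$ that depend only on $w$. Since $t^2\leq\rho\les t$, we have
\begin{equation}\label{eq:incl}
S^{\alpha,\beta}\subset S^{\alpha-2\theta,\beta+\theta}\cap S^{\alpha+\theta,\beta-\theta}\qquad\text{for }\theta\geq0~.
\end{equation}

Fix an irrational $\gamma\in(0,1/3)$. A \emph{parameter} is a pair $p=(X,\zeta)$ of $\bbH$-valued functions with $X,\zeta-\lambda\in S^{2+\gamma}$. We put
\[
\xi=\zeta^{-1}(y-X)~,\qquad Y=\lambda\xi~,\qquad Q_p=\xi^*Q~.
\]
Components of tensors are taken in the frame $(\dd w,\dd y)$ and are regarded as functions of $(w,Y)$, also when $p$ is varied. The derivatives $\partial_a$ and $\partial_i$ of the chart $(w,y)$ map $S^{\alpha,\beta}$ to $S^{\alpha-1,\beta}$ and $S^{\alpha,\beta-1}$, respectively.

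In this section $D$ and $F$ refer to $Q_p$. Its restriction to a fibre is $Q_{X,|\zeta|}$. The vector fields $\partial_a+V_a$, with $V_a=\partial_aX+(\partial_a\zeta)\xi\in\cV$, annihilate $\xi$. Hence $F_{ai}=-F(V_a,\partial_i)$ and $F_{ab}=F(V_a,V_b)$, and $D^iF_{ia}=0$ by (I3). We have
\begin{equation}\label{eq:sizes}
(Q_p)_i\in S^{0,-1},\quad(Q_p)_a\in S^{-1,0},\quad F_{ij}\in S^{4,-4},\quad F_{ai}\in S^{3,-3},\quad F_{ab}\in S^{2,-2}.
\end{equation}
For a $1$-form $u=(u_y,u_w)\in S^{1,-1/2}$ put $J=J(Q_p+u)$. Its obstruction $\mathfrak m(w)\in\bbH^2$ is defined by
\[
\mathfrak m\cdot(c_1,c_2)=\int\chi(Y/t)\ip{J_y,\iota_WF}\,\dd y~,\qquad W=c_1+c_2\xi~.
\]
Since $\iota_WF\in S^{2,-3}$, the condition $J\in S^{\alpha,-5/2}$ implies $\mathfrak m\in S^{\alpha-1}$.

\begin{lem}\label{lem:structure}
Put $\tau=(D^aF_{ai})\dd y^i\in S^{2,-3}$, $M_0=\int\mu_Q$ and $M_2=\int|\xi|^2\mu_Q$. Then
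\begin{align*}
J&=\tau+(\sL u_y,\Delta u_w)+R~,& R&\in S^{0,-3/2}~,\\
\mathfrak m&=-(M_0\Box_wX,\,M_2\Box_w\zeta)+r~,& r&\in S^1~,
\end{align*}
where $\sL$ and $\Delta$ act in the fibres. If $(p,u)$ changes by an element of $S^{2+\delta}\times S^{1+\delta,-1/2}$, $\delta\geq0$, then $J$, $R$ and $r$ change by $t^\delta$ times an element of $S^{1,-5/2}$, $S^{0,-3/2}$ and $S^1$, respectively.
\end{lem}
\begin{proof}
We list the terms of $R$. The flat metric contributes $D^bF_{ba}\in S^{1,-2}$. It also contributes terms linear in $u$ that contain a $w$-derivative or a factor $F_{ai}$ or $F_{ab}$; these lie in $S^{0,-3/2}$. The nonlinear terms lie in $S^{2,-2}$. By \eqref{eq:metric}, the $ij$- and $ai$-components of $g^{-1}-\eta^{-1}$ lie in $S^{1,1}$, its $ab$-components lie in $S^{2,0}$, and the Christoffel symbols lie in $S^{1,0}$. So the metric corrections lie in $S^{5,-4}+S^{4,-3}+S^{3,-5/2}$. By \eqref{eq:incl}, all these spaces are contained in $S^{0,-3/2}$.

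The term $R$ contributes $S^1$ to $\mathfrak m$. Since $\sL\iota_WF=0$, the term $\sL u_y$ contributes only a commutator with the cutoff, which lies in $S^{3/2}$. Removing the cutoff from the contribution of $\tau$ costs $S^2$.

To compute that contribution at a given $w$, freeze $W$ as a vector field in $y$. Let $\mu$ be the energy density in the fibre. The Bianchi identity, integration by parts and (I1) give
\begin{align*}
\int\ip{\tau,\iota_WF}\,\dd y&=\int\Big(W^i\partial^a\ip{F_{ak},F_{ik}}+\tfrac12(\dv W)\ip{F^a{}_k,F_{ak}}-\partial_kW^i\ip{F^a{}_k,F_{ai}}\Big)\dd y\\
&=-\partial^a\int\mu\,V_a\cdot W\,\dd y+\tfrac14\dv W\int\mu\,V^a\cdot V_a\,\dd y~.
\end{align*}
In the first integral substitute $y=X+\zeta\xi$, so that $\mu\,\dd y=\mu_Q\,\dd\xi$. The term in which $\partial^a$ acts on $W(X+\zeta\xi)$ cancels the second integral. What remains is $-\int(\Box_wX+(\Box_w\zeta)\xi)\cdot W\mu_Q\,\dd\xi$, as claimed.

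All terms above are products of factors whose bounds use only $p\in S^2$, $|\zeta|\sim t^2$ and $u\in S^{1,-1/2}$. Along the segment between the two choices of $(p,u)$, the derivative of each factor is $t^\delta$ times an element of its class. The last assertion follows from the product rule.
\end{proof}

\subsection{The iteration}
\begin{propo}\label{propo:six}
Statement (ii) fails for $\su$ whenever $m\geq6$.
\end{propo}
\begin{proof}
Let $\alpha\in\{1,1+\gamma,1+2\gamma,\dots\}$ and suppose that $J\in S^{\alpha,-5/2}$. We shall change $(p,u)$ by an element of $S^{\alpha+1}\times S^{\alpha,-1/2}$ so that $J\in S^{\alpha+\gamma,-5/2}$. The induction starts with $\alpha=1$, $p=(0,\lambda)$ and $u=0$. Multiplying a correction by a cutoff near $t=0$ does not affect these statements. We do so to keep $|\zeta/\lambda-1|$ and $|X|/\lambda$ small on a fixed interval.

\emph{Step 1: The parameter.} We arrange that $\mathfrak m\in S^\alpha$. For $\alpha=1$ this already holds, because $\Box_w\lambda=0$. Otherwise, Lemma \ref{lem:wave}(a) gives $\dot p\in S^{\alpha+1}$ with $(M_0\Box_w\dot X,M_2\Box_w\dot\zeta)=\mathfrak m$. Replace $p$ by $p+\dot p$ and apply Lemma \ref{lem:structure} with $\delta=\alpha-1$. We obtain $\mathfrak m\in S^\alpha$, while $J$ stays in $S^{\alpha,-5/2}$.

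\emph{Step 2: The inner correction.} Put $f=\chi(Y/t)J-\chi(\xi)(\iota_WF,0)$, with $W=c_1+c_2\xi$ chosen so that $f_y$ is orthogonal to $\ker\widehat\sL$ in each fibre. The coefficients $c_1,c_2$ lie in $S^\alpha$, so the subtracted term lies in $S^{\alpha+1,-5/2}$. In the variable $\xi$ the fibre operators do not depend on $w$. Hence (I4) gives $\dot u\in S^{\alpha,-1/2}$ with
\[
\widehat\sL\dot u_y=-f_y~,\qquad\Delta\dot u_w=-f_w~.
\]
The identity $\dv_{Q_p+u}J=0$ implies $D^iJ_i\in S^{\alpha-1,-5/2}$, and so $D^if_i\in S^{\alpha-1,-5/2}$. Gauge invariance gives $\dv\circ\,\sL=0$, so $\Delta(D^i\dot u_i)=-D^if_i$. By (I4), $D^i\dot u_i\in S^{\alpha-1,-1/2}$. Thus $\sL\dot u_y+f_y\in S^{\alpha-1,-3/2}$. Also $J-f\in S^{\alpha-1,-3/2}$. After adding $\dot u$ to $u$, Lemma \ref{lem:structure} shows that
\[
J\in S^{\alpha-1,-3/2}~.
\]

\emph{Step 3: The outer correction.} In this step we use $(w,Y)$ as a chart. In it, the metric is $\eta+S^{\gamma,0}$. On $|Y|\geq t^2$ we use the singular gauge, in which $Q_p+u\in S^{4,-3}+S^{3/2,-1}$. Put $\psi=1-\chi(Y/t^2)$. Then $(1-\psi)J\in S^{\alpha+1,-5/2}$, and the identity $\dv_{Q_p+u}J=0$ gives
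\[
d:=\dv_\eta(\psi J)\in S^{\alpha+1,-7/2}+S^{\alpha-1+\gamma,-5/2}~.
\]
The field $V=Y\int_0^1s^3d(w,sY)\,\dd s$ satisfies $\dv_YV=d$. This integral operator maps $S^{\alpha',\beta}$ to $S^{\alpha',\beta+1}$ for $-4<\beta\leq0$. Hence $V\in S^{\alpha+\gamma,-5/2}\cap S^{\alpha-1,-3/2}$.

The current $\psi J-V$ is conserved. Lemma \ref{lem:wave}(b) gives $v\in S^{\alpha-1/3,-1/6}\subset S^{\alpha,-1/2}$ with
\[
\Box_\eta v=-(\psi J-V)~,\qquad\dv_\eta v=0~.
\]
Add $\psi v$, transformed back to the regular gauge, to $u$. By the bounds on the metric and on the connection, the resulting change of $J$ differs from the flat Maxwell operator applied to $v$ by an element of
\[
(S^{4,-2}+S^{\gamma,0})\cdot S^{\alpha-1/3,-13/6}\subset S^{\alpha+1/3,-5/2}+S^{\alpha+\gamma,-5/2}~.
\]
This includes the terms involving the cutoff, which are supported where $\rho\sim t^2$. Hence the new error lies in $S^{\alpha+\gamma,-5/2}$, which completes the induction.

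Sum the corrections asymptotically by Borel's lemma. The last part of Lemma \ref{lem:structure} shows that $A=Q_p+u$ has $J(A)\in S^{\alpha,-5/2}$ for all $\alpha$. For small $t_0$, it is defined on $C_4$. Together with \eqref{eq:sizes} this gives (F1). On the $t$-axis the curvature of $A$ has size $t^{-4}$, which gives (F3). Property (F2) is Lemma \ref{lem:energy}. Proposition \ref{propo:correct} applies.
\end{proof}

\section{Collapsing instantons in dimension $m=5$}\label{sec:five}
In this dimension we follow solutions towards the singularity. The scale of the instanton will be roughly halved in each of infinitely many steps. We change the rest frame after each step, which keeps the translational velocity negligible. The angular velocity is unstable and is controlled by a topological argument.

Use Gaussian coordinates $g=-\dd t^2+h_t$ around a point of $\Sigma=\{t=0\}$, with $g(0)=\eta$. We consider $SU(2)$-solutions whose curvature is supported near the origin, and we extend their slices flatly to $\bbR^4$. Norms are Euclidean, and $\nabla$ is the covariant derivative along a slice. A slice is called \emph{$\varepsilon$-small} if its curvature is supported in a ball on which $|g-\eta|\leq\varepsilon$, the spatial part $F_x$ has the Chern number of $Q$, and
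\[
\|\iota_{\partial_t}F\|+\|F_x^+\|\leq\varepsilon~.
\]

\subsection{Parameters}
Let $\Pi:\bbR^4\to S^4\subset\bbR^5$ be inverse stereographic projection. By \cite{DE}, a non-zero finite measure $\nu$ on $\bbR^4$ without atoms has a unique \emph{conformal barycentre} $(X,\lambda)$, defined by $\int\Pi((x-X)/\lambda)\,\dd\nu=0$, and it depends continuously on $\nu$. We take $\nu=|F_x|^2\dd x$. For $Q_{X,\lambda}$ this gives back $(X,\lambda)$. The last component of the defining equation shows that
\begin{equation}\label{eq:mass}
\nu(\{|x-X|\leq2\lambda\})\geq\tfrac38\,\nu(\bbR^4)~.
\end{equation}

\begin{lem}\label{lem:compact}
Consider a sequence of $\varepsilon$-small slices with $\varepsilon\to0$, barycentre $(0,1)$ and $\|F\|_4$ bounded. After passing to a subsequence and changing the gauge, the spatial connections converge to $Q$ weakly in $W^{1,4}_{\rm loc}$, and $F\to F_Q$ in $L^2$.

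Suppose also that $\phi$ is a sequence of compactly supported $1$-forms with $\|\nabla\phi\|$ bounded and $\|\cD\phi\|\to0$. Then, along a subsequence, $\phi\to\iota_WF_Q$ in $L^4$ and $\nabla\phi\to\nabla\iota_WF_Q$ in $L^2$, for some $W\in\cV$.
\end{lem}
\begin{proof}
Uhlenbeck's weak compactness theorem \cite{Uh,We} gives a limit in $W^{1,4}_{\rm loc}$, which is anti-self-dual. Up to $2|F_x^+|^2$, the density $|F_x|^2$ is a multiple of the Chern form. Locally this form is the differential of the Chern-Simons form, which converges weakly. Hence the local energies converge, and by \eqref{eq:mass} the limit is not flat. The total energies tend to that of $Q$. By (I2), the limit is an instanton and the convergence in $L^2$ is strong. Its barycentre is $(0,1)$.

By the Kato and Sobolev inequalities, $\phi$ is bounded in $L^4$. A subsequence converges weakly in $L^4$ and strongly in $L^2_{\rm loc}$. By (I3), the limit has the form $\iota_WF_Q$. The term $\int F\cdot\phi\cdot\phi$ in (I3) converges, because $F$ converges strongly and $\phi\otimes\phi$ weakly in $L^2$. So $\|\nabla\phi\|$ converges to the norm of the limit, and $\nabla\phi$ converges strongly. Applying the Sobolev inequality to $\phi-\chi(x/R)\iota_WF_Q$ and letting $R\to\infty$ gives convergence in $L^4$.
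\end{proof}

Consider an $\varepsilon$-small slice with $\lambda\|F\|_4\leq3\|F_Q\|_4$. For small $\varepsilon$, Lemma \ref{lem:compact} shows that the function
\begin{equation}\label{eq:lsq}
\cV\ni V\longmapsto\int_{|x-X|\leq\lambda}\sum_i|F(\partial_t+V,\partial_i)|^2\,\dd x
\end{equation}
has a unique minimizer $V=v+\lambda^{-1}c\,(x-X)$, with $|v|+|c|\les\varepsilon$. If $\operatorname{Re}c<0$, we write
\[
c=b(\omega-1)~,\qquad b>0~,\quad\omega\in\operatorname{Im}\bbH~.
\]
Thus $v$ is the velocity, $b$ is the speed of collapse, and $\omega$ is the relative angular velocity. These quantities depend continuously on the solution.

Given $v$, let $e_0,\dots,e_4$ be the Gram-Schmidt frame of $\partial_t+v,\partial_1,\dots,\partial_4$. Put $E_i=F(e_0,e_i)$. From now on, $B$ and $F^-$ denote the self-dual and anti-self-dual parts of $F(e_i,e_j)$. We regard the components as sections of the adjoint bundle, write $D_\alpha=D_{e_\alpha}$, and define
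\[
\cH_v=\|DB\|^2=\int\sum_{\alpha=0}^4|D_\alpha B|^2\,\dd x~.
\]
Given $K$, an $\varepsilon$-small slice is called \emph{good} if
\begin{equation}\label{eq:good}
\lambda\|F\|_4\leq2\|F_Q\|_4~,\qquad b>0~,\qquad\lambda\leq\varepsilon b^3~,\qquad\lambda^2\cH_v\leq Kb^4~.
\end{equation}

\subsection{One step of the collapse}
\begin{propo}\label{propo:step}
Let $K$ be sufficiently large, and let $\varepsilon$ be sufficiently small depending on $K$. Suppose that the slice at time $t$ is good with $|\omega|\leq1/10$, and that all slices up to $t'=t+\lambda/(2b)$ are $\varepsilon$-small. Then the slice at time $t'$ is good, and its parameters satisfy
\begin{equation}\label{eq:step}
\lambda'\leq0.51\,\lambda~,\qquad b'\geq0.98\,b~,\qquad|\omega'-2\omega|\leq1/100~.
\end{equation}
\end{propo}
\begin{proof}
It suffices to prove this eventually along any sequence of solutions with $\varepsilon\to0$ and $K$ fixed. The symbol $o(1)$ refers to this limit. Constants in $\les$ are independent of $K$, once $\varepsilon$ is small enough.

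Translate and rescale so that initially $t=0$, $X=0$ and $\lambda=1$. The first two derivatives of the metric and of the frame are then $O(\delta)$, where $\delta=o(b^3)$ is the original scale. We keep $v$, $b$, $\omega$ and the frame at their initial values, and write $\cH=\cH_v$. Put $y=x-vt$ and $s=bt$, so that $e_0(y)=0$. At time $s$, let $(X,\lambda)$ be the barycentre in the variable $y$, and write the minimizer of \eqref{eq:lsq} as
\[
v+bV_s~,\qquad V_s=q_0+q_1(y-X)~.
\]
We work on the maximal interval $[0,s_*]\subset[0,1/2]$ on which
\begin{equation}\label{eq:boot}
\lambda\|F\|_4\leq3\|F_Q\|_4~,\quad\cH\leq4Kb^4~,\quad|X|\leq1~,\quad\tfrac14\leq\lambda\leq2~,\quad|q_0|+|q_1|\leq10~.
\end{equation}
We shall improve all these bounds, so that $s_*=1/2$.

\emph{Step 1: Profiles.} Up to terms $O(\delta|F|)$, the Yang-Mills and Bianchi equations read
\[
D_iE_i=0~,\qquad D_0F_{ij}=D_iE_j-D_jE_i~,\qquad D_0E_i=2D_jB_{ji}=2D_jF^-_{ji}~.
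\]
For an anti-self-dual form $\Phi$, the identity $\dd_A\iota_k\Phi=D_k\Phi-\iota_k\dd_A\Phi$ gives $|\cD\iota_k\Phi|\les|\dv\Phi|$. Also $D_i=\nabla_i+o(1)\nabla+o(1)D_0$. We conclude that
\begin{align}
|D_0E|&\les|DB|+\delta|F|~,\qquad|D_0F^-|\les|DE|+\delta|F|~,\nonumber\\
|\cD E|&\les|DB|+\delta|F|+o(1)|\nabla E|~,\label{eq:first}\\
|\cD\iota_kF^-|&\les|DB|+\delta|F|+o(1)(|\nabla E|+|\nabla F^-|)~.\nonumber
\end{align}
Since $\int|F|^3\les1$, (I3) gives $\|DF\|\les1$. We claim that, uniformly in $s$ and in suitable gauges,
\begin{equation}\label{eq:profile}
\|F-F_{X,\lambda}\|_2+\|F-F_{X,\lambda}\|_4+\|b^{-1}E+\iota_{V_s}F_{X,\lambda}\|_4=o(1)~,\qquad\|DE\|\les b~.
\end{equation}
It is enough to check this along a subsequence of any sequence of times. Lemma \ref{lem:compact} applies to $\iota_kF^-$ and to $\phi=E/(b+\|\nabla E\|)$. Let $\iota_WF_{X,\lambda}$ be the limit of $\phi$. We have $F(\partial_t+v,\partial_i)=E_i+o(1)|E|$, so the normal equations of \eqref{eq:lsq} give
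\[
W=-\lim\frac{b\,V_s}{b+\|\nabla E\|}~.
\]
If $\|\nabla E\|/b\to\infty$, then $W=0$ while $\|\nabla\phi\|\to1$, which contradicts the lemma. This proves the statements about $E$. The statements about $F$ follow, since $\|B\|_4\les\cH^{1/2}$. In particular, the first bound in \eqref{eq:boot} improves to the one in \eqref{eq:good}.

\emph{Step 2: Motion of the parameters.} The stress-energy tensor is conserved. Its frame components satisfy $T_{0i}=\ip{E_k,F_{ik}}$ and
\[
T_{ij}=\tfrac12|E|^2\delta_{ij}-\ip{E_i,E_j}+\text{a trace-free term bilinear in }B\text{ and }F^-~.
\]
Contract it with $\varphi(y)e_0$ and with $W^i(y)e_i$, where $\varphi$ and $W$ are compactly supported. Derivatives of the frame contribute $O(\delta)$. Since $e_0(y)=0$, no derivative of a test function multiplies $T_{00}$ in the first identity or $T_{0i}$ in the second. Also, the normal to the slices is $e_0+o(1)$, and $T_{ij}$ is of order $b^2$ in $L^1_{\rm loc}$. Let $\mu$ be the energy density of $Q_{X,\lambda}$ and put $Z=\iota_{V_s}F_{X,\lambda}$. By \eqref{eq:profile} and (I1), we obtain
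\begin{align*}
\Big[\int\varphi\mu\Big]_0^s&=\int_0^s\!\!\int\mu\,V_s\cdot\partial\varphi+o(1)~,\\
\Big[\int\mu\,V_s\cdot W\Big]_0^s&=\int_0^s\!\!\int\big(\tfrac12|Z|^2\delta_{ij}-\ip{Z_i,Z_j}\big)\partial_jW^i+O\big(K^{1/2}\sup_s\|\mu^{1/2}\pi_W\|_{4/3}\big)+o(1)~.
\end{align*}
Here $\pi_W$ is the trace-free symmetric part of $\partial W$.

Take $\varphi\in\{y^i,|y|^2\}$ and $W\in\cV$, all multiplied by $\chi(y/R)$. Then $\pi_W$ is supported where $|y|\sim R$, and $\|\mu^{1/2}\pi_W\|_{4/3}\les R^{-1}$. Let first $\varepsilon\to0$ and then $R\to\infty$. Constant $W$ gives $q_0=o(1)$, and then $\varphi=y^i$ gives $X=o(1)$. The remaining test functions give, in integrated form and up to $o(1)$,
\[
\partial_s\lambda^2=2\lambda^2\operatorname{Re}q_1~,\qquad\partial_s(\lambda^2q_1)=\lambda^2|q_1|^2~.
\]
The initial values are $\lambda=1$ and $q_1=\omega-1$. By Gronwall's inequality,
\begin{equation}\label{eq:geodesic}
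\lambda=|\zeta|+o(1)~,\qquad q_1=(\omega-1)\zeta^{-1}+o(1)~,\qquad\zeta=1+s(\omega-1)~.
\end{equation}
This improves the last three bounds in \eqref{eq:boot}.

\emph{Step 3: Decay of $E$.} Put $\varpi=\min(\ip{y},b^{-1})^{3/4}$, so that $|\partial\varpi|\leq\frac34\varpi/|y|$. Hardy's inequality in $\bbR^4$ has constant $1$. Hence (I3) gives
\[
\|\nabla(\varpi E)\|\leq\|\varpi\cD E\|+\tfrac34\|\nabla(\varpi E)\|+C\Big(\int|F||\varpi E|^2\Big)^{1/2}~.
\]
By \eqref{eq:first}, the first term is at most $o(b)+o(1)\|\nabla(\varpi E)\|$. By \eqref{eq:profile}, the integral is $\les o(1)\|\varpi E\|_4^2+\|\ip{y}^{-5/2}\|_2\|E\|_4^2$. We conclude that
\begin{equation}\label{eq:decay}
\|\varpi E\|_4\les b~.
\end{equation}

\emph{Step 4: The estimate for $B$.} The curvature satisfies a covariant wave equation with source $[F_{\mu\kappa},F^\kappa{}_\nu]$, up to a constant factor and Riemann curvature terms. Since $\Lambda^+$ and $\Lambda^-$ are commuting ideals of $\mathfrak{so}(4)$, the self-dual part of this source does not involve $F^-$. Thus
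\begin{equation}\label{eq:waveB}
\Box_AB=\mathcal Q(E,E)+f~,\qquad\|f\|\les\|B\|_4^2+\delta=o(b^3)~,
\end{equation}
where $\Box_A$ acts on components and $\mathcal Q$ is a constant bilinear form. In particular, $\|\Box_AB\|\les b^2$.

We first prove a Morawetz estimate. Let $r=|y|$ and $a=(r^2+\kappa^2)^{1/2}$, with a small constant $\kappa>0$. For the flat metric, the current
\[
\ip{D_\mu B,\,\partial a\cdot DB+\tfrac12(\Delta a)B}-\tfrac12(\partial_\mu a)\ip{D^\nu B,D_\nu B}-\tfrac14(\partial_\mu\Delta a)|B|^2
\]
has divergence
\[
\ip{\Box_AB,\,\partial a\cdot DB+\tfrac12(\Delta a)B}+\partial^2a(DB,DB)-\tfrac14(\Delta^2a)|B|^2+\ip{D^\mu B,[F_{\mu j}\partial_ja,B]}~.
\]
Here $\Delta$ is the Euclidean Laplacian. We have $-\Delta^2a\geq3a^{-3}$ and $\partial^2a(DB,DB)\geq a^{-1}|D^\perp B|^2$, where $D^\perp$ is the angular derivative. Passing to the metric $g$ and replacing $F$ by $F_{0,\lambda}$ changes the integrated divergence by $o(1)\cH$. This follows from Hardy's and Sobolev's inequalities, \eqref{eq:profile} and $X=o(1)$. By (I1), the last term is then bounded by
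\[
\frac{\sqrt{32}\,\lambda^2ra}{(\lambda^2+r^2)^2}\cdot\frac{|B|}{a^{3/2}}\cdot\frac{|D^\perp B|}{a^{1/2}}~.
\]
The first factor is at most $\sqrt2+O(\kappa)$, which is less than $\sqrt3$ for small $\kappa$. So the last three terms of the divergence together dominate a multiple of $\ip{y}^{-3}|B|^2$. The fluxes through the slices are $O(\cH)$. Integrating up to $t_*=s_*/b$ gives
\begin{equation}\label{eq:morawetz}
\int_0^{t_*}\|\ip{y}^{-3/2}B\|^2\,\dd t\les Kb^4+b^{-1}\big(K^{1/2}b^4+o(b^4)\big)\les K^{1/2}b^3~.
\end{equation}

Next we use the multiplier $D_0B$. The corresponding energy is $(\frac12+o(1))\cH$. The commutator $[D_\mu,D_0]$ contributes $O(|E||B||DB|)$ to the bulk, and derivatives of the frame contribute $O(\delta|DB|^2)$. By \eqref{eq:decay}, the part $(1-\chi(by))\mathcal Q(E,E)$ of the source has $L^2$-norm $O(b^{7/2})$, and we add it to $f$. In the term $\chi(by)\ip{\mathcal Q(E,E),D_0B}$ we integrate by parts along $e_0$. The boundary terms are
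\[
\les\|\varpi E\|_4^2\,\|\ip{y}^{-3/2}\|_4\,\|B\|_4\les K^{1/2}b^4~.
\]
By \eqref{eq:first}, the new bulk term is $O(|E||B||DB|)$ up to terms containing $\delta$. Finally, \eqref{eq:profile} gives
\[
\int|E||B||DB|\les b\,\|\ip{y}^{-3/2}B\|\,\cH^{1/2}+o(b)\cH~.
\]
Using \eqref{eq:morawetz} and the Cauchy-Schwarz inequality in time, we arrive at
\[
\cH(t)\leq\big(K+CK^{1/2}+CK^{3/4}+o(1)\big)b^4\leq2Kb^4
\]
for large $K$. This closes the bootstrap.

\emph{Step 5: The new frame.} At $s=1/2$, formula \eqref{eq:geodesic} gives, up to $o(1)$,
\[
\lambda'=\tfrac12\sqrt{1+|\omega|^2}~,\qquad\frac{b'}b=\frac{1-|\omega|^2}{\sqrt{1+|\omega|^2}}~,\qquad\omega'=\frac{2\omega}{1-|\omega|^2}~.
\]
This implies \eqref{eq:step}, and hence also the third condition in \eqref{eq:good}. The new velocity is $v'=v+bq_0=v+o(b)$. To first order, a Lorentz transformation does not mix $F^-$ into $B$. Hence
\[
\cH_{v'}^{1/2}\leq(1+o(1))\cH^{1/2}+o(b)\|DE\|+o(b^2)\|DF\|+O(\delta)\leq\big(\sqrt{2K}+o(1)\big)b^2~.
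\]
Since $2\cdot0.51^2<0.98^4$, the last condition in \eqref{eq:good} follows.
\end{proof}

\subsection{Infinitely many steps}
\begin{propo}\label{propo:five}
Statement (ii) fails for $\su$ when $m=5$.
\end{propo}
\begin{proof}
Assume that (ii) holds, and fix $K$ and $\varepsilon$ as in Proposition \ref{propo:step}. We construct data depending smoothly on $\theta$ in the ball $\mathbb B=\{\theta\in\operatorname{Im}\bbH:|\theta|\leq1/10\}$.

Start with the flat metric and a fixed $b\ll\varepsilon$. On $|x|\leq2R$ take the connection $Q$ and the electric field $-\iota_VF_Q$, where $V=b(\theta-1)x$. By (I3), the constraint holds and $B=D_0B=0$ there, in the frame with $v=0$. In singular gauge, and after rescaling by $R$, these data tend to zero in $C^\infty$ on $1\leq|x|\leq2$ as $R\to\infty$. Extend them by Lemma \ref{lem:extension}. On $|x|\geq R$ we then have
\[
\|F\|_2\les\vartheta+o(1)~,\qquad\|F\|_4+\|DF\|_2\to0\qquad\text{as }R\to\infty~.
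\]
For $\vartheta$ small and $R$ large, the barycentre is as close to $(0,1)$ as we wish. The minimizer of \eqref{eq:lsq} is exactly $V$. Hence $\omega=\theta$ and $|v|\les b|X|$. The formula for a change of frame in Step 5 gives $\cH_v\leq b^4$.

Rescale these data to size $\ell$ and transplant $(A,\cE)$ to $\Sigma$, with the trivial bundle and connection outside their support. The constraint is preserved, since it does not involve the metric. As $\ell\to0$, all scale-invariant quantities converge to their flat values, uniformly in $\theta$. So for small $\ell$ the initial slice is good, and its parameter $\omega_0(\theta)$ satisfies $|\omega_0-\theta|\leq1/100$.

By (ii) and Proposition \ref{propo:param}, we have a smooth family of global solutions. Up to time $T=3\ell/b$, their curvature is supported in a ball of radius $O(\ell R+T)$, the Chern number is constant, and the energy changes by a factor $1+O(T)$. The energy exceeds that of $Q$ by a positive definite quadratic expression in $\iota_{\partial_t}F$ and $F_x^+$. If $\vartheta$, $b$ and $\ell$ were chosen small enough, all these slices are therefore $\varepsilon$-small.

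Put $\mathbb B_0=\mathbb B$. Inductively, let $\mathbb B_{n+1}$ be the compact set of those $\theta\in\mathbb B_n$ with $|\omega_n(\theta)|\leq1/10$. On it, Proposition \ref{propo:step} defines the next time $t_{n+1}$ and continuous parameters $\lambda_{n+1},b_{n+1},\omega_{n+1}$. By \eqref{eq:step}, the step lengths decrease by a factor of at most $0.53$. So all times $t_n$ are less than $T$.

We claim that every $\mathbb B_N$ is non-empty. By Tietze's theorem, extend each error $\omega_{n+1}-2\omega_n$ from $\mathbb B_{n+1}$ to a continuous function $d_n$ on $\mathbb B$ with $|d_n|\leq1/100$. Define $\widetilde\omega_0=\omega_0$ and $\widetilde\omega_{n+1}=2\widetilde\omega_n+d_n$. Then $|2^{-N}\widetilde\omega_N-\theta|\leq1/50$, so $\widetilde\omega_N$ has a zero by Brouwer's theorem. At this zero, backward induction gives $|\widetilde\omega_n|\leq1/100$ for $n\leq N$. Forward induction then gives $\theta\in\mathbb B_n$ and $\widetilde\omega_n=\omega_n$ for $n\leq N$. This proves the claim.

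Choose $\theta\in\bigcap_N\mathbb B_N$. Then $\lambda_n\to0$. By \eqref{eq:mass}, a fixed amount of energy lies in balls of radius $2\lambda_n$ inside a compact subset of $M$. This is impossible for a smooth solution.
\end{proof}

This completes the proof of Theorem \ref{theo:main}.

\appendix

\section{The flat wave equation near the vertex}
We use the notation of Section \ref{sec:six}.

\begin{lem}\label{lem:wave}
Let $a>0$ be a non-integer.
\begin{itemize}
\item[(a)] For $f\in S^{a-2}$ there is $u\in S^a$ with $\Box_wu=f$.
\item[(b)] For $f\in S^{a-1/2,-3/2}$ there is $u\in S^{a+1/6,-1/6}$ with $\Box_\eta u=f$ on $\Omega$. If $f$ is a divergence-free $1$-form, then $u$ can be chosen divergence-free.
\end{itemize}
\end{lem}
\begin{proof}
We prove (b). Part (a) is the same argument without the variable $Y$.

Decompose $f=\sum_jf_j$ with $f_j$ supported in $2^{-j-1}\leq t\leq2^{-j+1}$. Rescale spacetime by $2^j$ and normalize by the factor $2^{j(a-2)}$. This gives a function $\hat f$ with
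\[
|\partial_w^l\partial_Y^{l'}\hat f|\les\hat\rho^{-3/2-|l'|}~,\qquad\hat\rho=(4^{-j}+|Y|^2)^{1/2}~,
\]
uniformly in $j$. Extend it across the lateral boundary of the cone, with compact support in $1/2\leq t\leq2$ and the same bounds. Let $\hat u$ solve $\Box_\eta\hat u=\hat f$ and vanish for $t\geq2$.

All $w$-derivatives of $\hat f$ are bounded in $L^2$. By the energy estimate, all $w$-derivatives of $\hat u$ are bounded in $H^1$ for $|t|\leq2$. The equation $\Delta_Y\hat u=\hat f-\Box_w\hat u$ then bounds them in $L^\infty_wH^2_Y\subset L^\infty_wL^{24}_Y$. Interior elliptic estimates on balls of radius $\hat\rho/2$ give
\[
|\partial_w^l\partial_Y^{l'}\hat u|\les\hat\rho^{-1/6-|l'|}~.
\]
For $|t|\leq1/4$ the source vanishes, and $\hat u$ is bounded in $C^\infty$.

Undo the normalization to obtain $u_j$, and let $P_j$ be its Taylor polynomial of degree $\lfloor a\rfloor$ at the origin. Then $\Box_\eta P_j=0$. Put $u=\sum_j(u_j-P_j)$. The finitely many terms with $2^{-j}\sim t$ satisfy the required bounds. For $2^{-j}\gg t$ we use Taylor's theorem, and for $2^{-j}\ll t$ we use $u_j=0$. Since $a$ is not an integer, both tails are geometric series. Their derivatives of order $l$ are $O(t^{a-l})$. Hence $u\in S^{a+1/6,-1/6}$.

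If $\dv f=0$, then $\phi=\dv u$ solves $\Box_\eta\phi=0$ on $\Omega$. Extend its data at $t=t_0$ smoothly. By finite propagation speed, $\phi$ is the restriction of a smooth wave on $\bbR^m$. Since $\phi=O(t^{a-1})$ on $|Y|\geq t$, its Taylor terms of degree less than $a-1$ vanish. Choose a smooth wave $v$ with $\partial_tv=\phi$ on $\Omega$; this only requires solving $\Delta v=\partial_t\phi$ locally at $t=0$. The Taylor terms of $v$ of degree less than $a$ are time-independent waves, and we subtract them. Then $u+v\,\dd t$ has the required properties.
\end{proof}

\section{Energy estimate for the modulated instanton}
\begin{lem}\label{lem:energy}
The connection $A$ constructed in Proposition \ref{propo:six} satisfies (F2).
\end{lem}
\begin{proof}
We treat $P$. The scalar operator $\Box_A$ is treated like the components $u_w$, without the coupling terms. Let $D$ and $F$ refer to $Q_p$. Extend $\cF$ by zero on $u_w$, and define
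\[
\mathsf N^2=\|D_wu\|^2+\|\cD u_y\|^2+\|D_yu_w\|^2+t^{-2}\|u\|^2~.
\]
By (I3), in each fibre we have
\begin{equation}\label{eq:positive}
\int\big(|D_yu|^2+\ip{\cF u,u}\big)\,\dd y=\int\big(|\cD u_y|^2+|D_yu_w|^2\big)\,\dd y~.
\end{equation}
Let $0<\epsilon\leq1$. Since $\rho^2|F_{ij}|\les1$, applying (I3) to $\min(\rho,\epsilon t)u$ gives
\begin{equation}\label{eq:weighted}
\|\min(\rho,\epsilon t)D_yu\|\les\epsilon t\,\mathsf N+\|u\|~.
\end{equation}
In particular, $\|\rho D_yu\|\les t\mathsf N$ and $\|D_yu\|\les t^{-1}\mathsf N$. Hardy's inequality gives $\|u_w/\rho\|\les\mathsf N$.

Let $P_0=\Box_{Q_p}-\cF$, where the wave operator of $g$ acts on components. The difference $A-Q_p$ is $O(1)$, and its derivatives are $O(t^{-2})$. Together with \eqref{eq:metric} and \eqref{eq:sizes}, this gives
\begin{equation}\label{eq:P0}
Pu=P_0u+2[F_{ai},u_i]\,\dd w^a+O_{L^2}(t^{-1}\mathsf N)~.
\end{equation}
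Here we used $|F_{ai}|\les(t\rho)^{-1}$ to include the term $[F_{ia},u^a]$ in the error.

We use a multiplier that moves with the instanton,
\[
T=\partial_t+\chi\big(Y/(\epsilon t)\big)V_t~,\qquad V_t=\partial_tX+(\partial_t\zeta)\xi\in S^{-1,1}~.
\]
Put $\mathcal L=\frac12(\ip{D^\mu u,D_\mu u}+\ip{\cF u,u})$ and $\mathcal J^\mu=\ip{D^\mu u,D_Tu}-T^\mu\mathcal L$. Then
\begin{equation}\label{eq:div}
\begin{split}
\dv\mathcal J={}&\ip{P_0u,D_Tu}+\ip{D^\mu u,D_\nu u}\nabla_\mu T^\nu-\mathcal L\dv T\\
&-\tfrac12\ip{(D_T\cF)u,u}+\ip{D^\mu u,[F_{\mu\nu}T^\nu,u]}~.
\end{split}
\end{equation}

Consider first $-\int\mathcal J^t\sqrt{|g|}\,\dd z\,\dd y$. Freezing the metric at $y=0$ changes its coefficients by $O(t\rho)$, and hence changes the integral by $O(t\mathsf N^2)$. The frozen metric is block diagonal, so \eqref{eq:positive} applies. By \eqref{eq:weighted}, the terms containing $V_t$ are $O\big(\mathsf N(\epsilon\mathsf N+t^{-1}\|u\|)\big)$. Choose $\epsilon$ small, then $\Lambda$ large, then $t_0$ small. We find that
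\[
e=-\int\mathcal J^t\sqrt{|g|}\,\dd z\,\dd y+\Lambda t^{-2}\|u\|^2
\]
is comparable to $\mathsf N^2$. This gives the first line of (F2).

We now estimate the terms of \eqref{eq:div} after the first. Where the cutoff differs from $1$ we have $\rho\sim t$, and they contribute $O(t^{-1}\mathsf N^2)$ by \eqref{eq:weighted}. Where it equals $1$ we have $\iota_TF=0$, so the covariant Lie derivative of $F$ along $T$ vanishes. The $y$-derivative of $V_t$ is $\kappa(w)\,\mathrm{id}$ plus a self-dual rotation, with $\kappa=O(t^{-1})$. Hence $D_T\cF=-2\kappa\cF$. For the flat metric, the terms in question add up to
\[
-\kappa\big(|D_yu|^2+\ip{\cF u,u}\big)+O\big(t^{-1}|D_wu|^2+\rho t^{-2}|D_wu||D_yu|\big)~.
\]
By \eqref{eq:positive} and \eqref{eq:weighted}, their integral is $O(t^{-1}\mathsf N^2)$. The metric corrections are $O(t)(|Du|^2+|F||u|^2)$ and obey the same bound.

It remains to treat the coupling term in \eqref{eq:P0}, which enters \eqref{eq:div} as $\ip{[F_{ai},u_i],D_Tu_a}$. Integrate it by parts along $T$. We have $|F_{ai}|+t|D_TF_{ai}|\les(t\rho)^{-1}$ and $\|D_Tu\|\les\mathsf N$. So the bulk terms are
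\[
\les t^{-1}\big(\|D_Tu\|+t^{-1}\|u\|\big)\|u_w/\rho\|\les t^{-1}\mathsf N^2~.
\]
The boundary term is $O(t^{-1}\|u\|\,\mathsf N)$. We include it in $e$, after increasing $\Lambda$. Since also $\frac{\dd}{\dd t}(t^{-2}\|u\|^2)\les t^{-1}\mathsf N^2$, we obtain $\frac{\dd}{\dd t}e\les t^{-1}e+e^{1/2}\|Pu\|$.
\end{proof}

\end{document}
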